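\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,shuffle}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\GG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
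\newcommand{\Sst}{\mathcal S^*}
\newcommand{\e}{\epsilon}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bc}{\mathbf c}
\newcommand{\bU}{\mathbf U}
\newcommand{\m}{\mathbf m}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Well-posed linear ODEs for the expected signature of\\ entire sig-jump-diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cuchiero, Primavera and Svaluto-Ferro express the expected signature of an entire sig-jump-diffusion through a linear ODE in the extended tensor algebra, assuming that this ODE has a convergent and sufficiently integrable solution. We show that this assumption can fail even for a uniformly elliptic diffusion with trigonometric coefficients, and we prove a representation that does not need it. Under local uniqueness in law and a growth condition, the transposed ODE has exactly one solution that has infinite radius of convergence and is nonnegative on shuffle squares, and this solution is the expected signature. Drift, volatility and jumps may all be path-dependent.

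An explicit regularization removes the growth condition. For bounded characteristics we also recover the original formula in terms of sub- and supersolutions, and we obtain convergent upper and lower bounds from finite semidefinite programs.
\end{abstract}

\noindent\textbf{Keywords:} expected signature, jump-diffusions, linear ODEs in the tensor algebra, martingale problem, semidefinite programming\\
\noindent\textbf{MSC (2020) Classification:} 60L10, 60J76, 60G46

\tableofcontents

\section{Introduction}

Many questions about path-dependent models reduce to computing the expected signature, that is, the expectations of all iterated integrals of a process. \cite{CPS} study this problem for \emph{entire sig-jump-diffusions}, whose drift, covariance and jump moments are convergent series in their own signature $\X$. With $\overline L$ denoting the generator written on coefficient sequences, their main result (Theorem~3.13 there) reads
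\begin{equation}\label{eq:back}
\E[\la\bu,\X_T\ra]=\la\bc(T),\e_\emptyset\ra,\qquad \dot\bc=\overline L\bc,\quad \bc(0)=\bu .
\end{equation}
It assumes that this \emph{backward ODE} has a solution whose series converges on the whole state space, and that this unknown solution satisfies several integrability conditions. We dispense with these assumptions by using the transposed, or \emph{forward}, ODE together with a positivity constraint:
\begin{equation}\label{eq:intro}
\frac{d}{dt}\la\bu,\m(t)\ra=\la L\bu,\m(t)\ra,\qquad \la\bu\shuffle\bu,\m(t)\ra\geq0\quad\text{for all }\bu\in T(\R^d),\qquad \m(0)=\e_\emptyset .
\end{equation}
We prove three things.
\begin{itemize}
\item \textbf{Existence, uniqueness and the expected signature formula.} Assume local uniqueness in law. Under a growth condition, which holds for bounded coefficients, \eqref{eq:intro} has exactly one solution with infinite radius of convergence, and $\E[\la\bu,\X_T\ra]=\la\bu,\m(T)\ra$. Without any growth condition, a regularized equation is well posed and $\E[\la\bu,\X_T\ra]=\lim_{\ep\to0}\la\bu,\m_\ep(T)\ra$ as soon as $\E[\sup_t|\la\bu,\X_t\ra|]<\infty$ (Theorem~\ref{th:main}). For continuous processes local uniqueness is automatic (Corollary~\ref{co:cont}).
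\item \textbf{The backward ODE.} The hypotheses behind \eqref{eq:back} can fail for $\bu=\e_1$ and every $T>0$, with bounded and uniformly elliptic coefficients (Proposition~\ref{pr:counter}). Nevertheless, for bounded coefficients \eqref{eq:back} holds as an infimum over supersolutions and as a supremum over subsolutions (Theorem~\ref{th:dual}).
\item \textbf{Finite-dimensional bounds.} Truncating \eqref{eq:intro} gives semidefinite programs whose values enclose the expected signature and converge to it (Theorem~\ref{th:sdp}).
\end{itemize}

\paragraph{Scope of the results.}
No regularization is needed for the processes with truncated signature-dependent coefficients of \citet[Section~3.3.2]{CPS}, nor for the Langevin diffusion proposed in their Example~4.12 for generative modeling. Positivity cannot be dropped (Remark~\ref{re:pos}). We work with the state space $S=\R^d$ and comment on closed subsets in Remark~\ref{re:main}.

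\paragraph{Related work on expected signatures.}
The conditional formula \eqref{eq:back} goes back to \cite{CST} for continuous processes and to \cite{CPSholo} for holomorphic jump-diffusions. Both papers verify its hypotheses for certain finite-dimensional Markov processes. For polynomial processes the ODE is finite-dimensional \citep{CPS}, and for L\'evy processes it is solved by the formula of \cite{FS}. The closest existence and uniqueness theorem in a path-dependent setting is due to \cite{AAS}. It treats time-augmented one-dimensional Brownian motion with a class of exponential initial conditions, and also gives entire expansions of conditional expectations. Proposition~\ref{pr:counter} shows that such expansions are lost for general coefficients. PDE descriptions for Markovian diffusions are given by \cite{LN} and \cite{LNT}. We know of no earlier well-posedness result for these ODEs with general signature-dependent characteristics.

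\paragraph{Earlier results used in the proofs.}
For polynomial processes the transposed equation is the bidual moment formula of \cite{CS}. Positivity enters through the moment problem for signatures, where uniqueness is due to \cite{CL} and existence to \cite{Zhao}. We combine it with the superposition principle of \cite{Kurtz} and \cite{KN}. To pass from linear functionals of the signature to the test functions required there, we use the tridiagonal developments of \cite{LLNT}. Theorem~\ref{th:dual} follows the convex duality approach of \cite{FV}, and Theorem~\ref{th:sdp} adapts the moment relaxations used for finite-dimensional diffusions by \cite{LPZ} and \cite{KOSB}.

\paragraph{Organization of the paper.}
Section~\ref{sec:pre} collects the algebraic tools. Section~\ref{sec:main} contains the main theorem, its backward counterpart and examples. Section~\ref{sec:sdp} treats the finite-dimensional bounds.

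\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

Let $T((\R^d))$ be the algebra of real series $\x=\sum_I\x_I\e_I$ indexed by words $I$ in the letters $1,\dots,d$. Let $T(\R^d)$ consist of the finite sums, and let $\x^{\leq N}\in T^N(\R^d)$ be the truncation to $|I|\leq N$. For $\xi\in\R^d$, $e^\xi$ is the tensor exponential. The shuffle product and the shifts are
\[
(\bu\shuffle\bv)_I=\sum_{A\subseteq\{1,\dots,|I|\}}\bu_{I_A}\bv_{I_{A^c}},\qquad \bu^{(1)}_i=\sum_J\bu_{Ji}\e_J,
\]
where $I_A$ is the subword at the positions in $A$. We write $\la\bu,\x\ra=\sum_n\sum_{|I|=n}\bu_I\x_I$. The set $G((\R^d))$ consists of all $\x$ with $\x_\emptyset=1$ and $\la\e_I\shuffle\e_J,\x\ra=\x_I\x_J$ for all $I,J$. As in \cite{CPS}, $\Sst$ consists of all $\bu$ with $\sum_n|\sum_{|I|=n}\bu_I\x_I|<\infty$ for every $\x\in G((\R^d))$. We take $\bu$ real, since real and imaginary parts can be treated separately.

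For $\lambda,R\geq1$ set
\[
\|\x\|_\lambda^2:=\sum_I\lambda^{2|I|}\x_I^2,\qquad [\bu]_R:=\sup_IR^{-|I|}|\bu_I| .
\]
Let $\cE:=\{\x:\|\x\|_\lambda<\infty\text{ for all }\lambda\}$ be the Fr\'echet space of series with infinite radius of convergence. Its bounded sets are relatively compact, and on them its topology is that of coordinatewise convergence. The closed subset $\GG:=\cE\cap G((\R^d))$ is Polish, and its Borel sets are generated by the coordinates. Let $\cA:=\{\bu:[\bu]_R<\infty\text{ for some }R\}$ be the series \emph{of exponential type}. The definitions and the Cauchy--Schwarz inequality give
\begin{gather}
\sum_I|\bu_I\x_I|\leq2[\bu]_R\|\x\|_{2\sqrt dR},\qquad [\bu\shuffle\bv]_{R+R'}\leq[\bu]_R[\bv]_{R'},\qquad[\bu^{(1)}_i]_R\leq R[\bu]_R,\label{eq:norms}\\
[\bu-\bu^{\leq k}]_{2R}\leq2^{-k}[\bu]_R,\qquad\|\x\otimes\xi\|_\lambda=\lambda|\xi|\|\x\|_\lambda,\qquad\|\x\otimes e^\xi\|_\lambda\leq e^{\lambda|\xi|}\|\x\|_\lambda.\label{eq:shift}
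\end{gather}
We say that $\bu_k\to\bu$ \emph{in $\cA$} if the coordinates converge and $\sup_k[\bu_k]_R<\infty$ for some $R$. Shuffle products, shifts and pairings with elements of $\cE$ are continuous under this convergence. In particular, the shuffle product on $\cA$ is the pointwise product of the functions $\la\bu,\cdot\ra$ on $\GG$. We use the same letter for a series and for the function it defines.

The series $\bw_\lambda:=\sum_I\lambda^{2|I|}\e_I\shuffle\e_I$ satisfies $[\bw_\lambda]_{2\lambda}\leq1$, so that
\begin{equation}\label{eq:w}
1\leq\|\x\|_\lambda\leq\|\x\|_\lambda^2=\la\bw_\lambda,\x\ra\leq2\|\x\|_{4\sqrt d\lambda},\qquad\x\in\GG.
\end{equation}
A Borel function $f$ on $\GG$ is \emph{moderate} if $|f|\leq C\|\cdot\|_\lambda$ for some $C,\lambda$. By \eqref{eq:w}, moderate functions form an algebra.

\subsection{Entire maps and matrix coefficients}

The first lemma is a real analogue of the fact that entire functions on $\mathbb C^{\N}$ depend on finitely many variables \citep{Hir}.

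\begin{lemma}\label{le:finite}
For each $\bu\in\Sst$ there are $N$ and $\phi\in C^\infty(T^N(\R^d))$ with $\la\bu,\x\ra=\phi(\x^{\leq N})$ on $G((\R^d))$. The function $\phi$ can be chosen to depend only on the coordinates indexed by Lyndon words.
\end{lemma}

\begin{proof}
The shuffle algebra is the polynomial algebra in the Lyndon words \citep{Rad}. The Lyndon coordinates therefore identify $G((\R^d))$ with a countable product of lines, and $P_n(\x):=\sum_{|I|=n}\bu_I\x_I$ is a polynomial of degree at most $n$ in them. By Baire's theorem, one of the closed sets $\{\sup_n|P_n|\leq M\}$, $M\in\N$, contains an open cylinder. Let its base be $O\subseteq\R^D$, where $\R^D$ carries the Lyndon coordinates of length at most $N$. Over each point of $O$, the polynomial $P_n$ is bounded, hence constant, in the other coordinates. As $O$ is open, every $P_n$ is a polynomial on $\R^D$.

Fix a cube $\Delta\subset\R^D$. Dilations preserve $G((\R^d))$, so $\sup_n(16D)^n|P_n|$ is finite everywhere. It is thus bounded by some $M'$ on a subset $\Delta'\subseteq\Delta$ of at least half the volume. The Remez inequality of \cite{BG},
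\[
\sup_\Delta|P|\leq(4D|\Delta|/|\Delta'|)^{\deg P}\sup_{\Delta'}|P|,
\]
gives $\sup_\Delta|P_n|\leq M'2^{-n}$. By Markov's inequality for polynomials, the derivatives of order $k$ are $O(n^{2k}2^{-n})$ on $\Delta$. Hence $\sum_nP_n$ is smooth.
\end{proof}

For real skew-symmetric matrices $A_1,\dots,A_d$ of the same size, define $\bU^{pq}\in\cA$ by $\bU^{pq}_{i_1\cdots i_n}:=(A_{i_1}\cdots A_{i_n})_{pq}$. Let $\cB$ be the linear span of all such series. The matrices in part (ii) below are those of \cite{LLNT}.

\begin{lemma}\label{le:B}
\begin{enumerate}[(i)]
\item $\cB$ is a unital shuffle algebra and $\sum_p\bU^{pq}\shuffle\bU^{pq}=\e_\emptyset$. In particular, each element of $\cB$ is bounded on $\GG$.
\item For each word $I$ and each $k\in\N$ there is $\bv^{I,k}\in\cB$ with $[\bv^{I,k}-\e_I]_2\leq1/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The shuffle product of coefficients of $(A_i)$ and $(A_i')$ is a coefficient of $(A_i\otimes1+1\otimes A_i')$. If $A'=A$, skew-symmetry shows that these matrices annihilate the row vector $\sum_pe_p^\top\otimes e_p^\top$. This gives the identity.

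(ii) For $I=i_1\cdots i_n$ take $A_i:=\sum_{l:\,i_l=i}(e_{l-1}e_l^\top-e_le_{l-1}^\top)$, with indices in $\{0,\dots,n\}$. Then $\|A_i\|\leq2$. The only nearest-neighbour walk from $0$ to $n$ in at most $n$ steps is the direct one, so $\bU^{0n}_J=1_{\{J=I\}}$ for $|J|\leq n$. Set $\bv^{I,k}_J:=k^{n-|J|}\bU^{0n}_J$, a multiple of a coefficient of $(A_i/k)$.
\end{proof}

We call a function $f$ on $\GG$ \emph{regular} if there are $\lambda$ and $\bu_k\in\cA$ with $\sup_{\GG}|f-\bu_k|/\|\cdot\|_\lambda\to0$.

\begin{lemma}\label{le:reg}
Every moderate continuous function of $\x^{\leq N}$ is regular. In particular, every moderate $\bu\in\Sst$ is regular.
\end{lemma}

\begin{proof}
Cutting $f$ off continuously outside $\{|\x^{\leq N}|\leq R\}$ changes it by at most $|f|\,\|\cdot\|_1/R$, and $|f|\,\|\cdot\|_1$ is moderate. The result is uniformly close to $\phi(\x^{\leq N})$ for some $\phi\in C_c^2$. Replacing each argument $\x_I$ by $\la\bv^{I,k},\x\ra$ causes an error of at most $C_\phi k^{-1}\|\x\|_{4\sqrt d}$. The new arguments are bounded, so $\phi$ can be replaced by a polynomial with a uniformly small error. This yields an element of $\cB$. The last claim follows from Lemma~\ref{le:finite}.
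\end{proof}

\subsection{Positive tensor series}

Set
\[
\cP:=\{\m\in\cE:\ \m_\emptyset=1,\ \la\bu\shuffle\bu,\m\ra\geq0\text{ for all }\bu\in T(\R^d)\}.
\]
The next result is known. Uniqueness is proved in \cite{CL}, and existence, even for a positive radius of convergence, in \citet[Theorem~19.3]{Zhao}. We include a short proof of the case we need.

\begin{proposition}\label{pr:mom}
Each $\m\in\cP$ is the coordinatewise mean of exactly one probability measure $\mu_\m$ on $G((\R^d))$. This measure is carried by $\GG$, and
\begin{equation}\label{eq:mom}
\int\|\x\|_\lambda^2\,\mu_\m(d\x)\leq2\|\m\|_{4\sqrt d\lambda},\qquad\int\la\bu,\x\ra\,\mu_\m(d\x)=\la\bu,\m\ra,\quad\bu\in\cA.
\end{equation}
\end{proposition}

\begin{proof}
If $\mu$ has mean $\m$, then $\int\|\x\|^2_\lambda\,d\mu=\la\bw_\lambda,\m\ra$ by monotone convergence, and \eqref{eq:mom} follows from \eqref{eq:norms}. So $\mu$ is determined on $\cB$. By Lemma~\ref{le:B} this is an algebra of bounded functions generating the Borel sets, and $\mu$ is unique.

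By truncation, the form $\la\bu\shuffle\bv,\m\ra$ is positive semidefinite on $\cB$. By Lemma~\ref{le:B}(i), multiplication by $\bU^{pq}$ is a contraction for it. Thus $\cB$ acts by commuting bounded self-adjoint operators on the associated Hilbert space. The Gelfand and Riesz representation theorems give a probability space and a unital algebra homomorphism $\Phi:\cB\to L^\infty$ with real values and $\E[\Phi\bv]=\la\bv,\m\ra$. If $\bv_k\in\cB$ and $\bv_k\to\bu$ in $\cA$, then
\[
\E[(\Phi\bv_k-\Phi\bv_l)^2]=\la(\bv_k-\bv_l)\shuffle(\bv_k-\bv_l),\m\ra\to0 .
\]
Hence $\Phi\bv_k$ has an $L^2$-limit $\Phi\bu$, which depends only on $\bu$. The extension is linear, satisfies $\E[\Phi\bu]=\la\bu,\m\ra$, and is multiplicative because products converge in $L^1$. By Lemma~\ref{le:B}(ii) it is defined on $T(\R^d)$. So $\sum_I(\Phi\e_I)\e_I$ is almost surely group-like and has mean $\m$.
\end{proof}

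For $\m\in\cP$ and $f\in L^1(\mu_\m)$ we set $\la f,\m\ra:=\int f\,d\mu_\m$. This is affine in $\m$. For $f\in\cA$ it is the usual absolutely convergent series. For regular $f$ it equals $\lim_k\la\bu_k,\m\ra$, uniformly on bounded subsets of $\cP$, with $\bu_k$ independent of $\m$. In that case it is a linear summation method for a series that may diverge.

\subsection{Signature of c\`adl\`ag semimartingales}

The signature of an $\R^d$-valued semimartingale $X$ on $[0,T]$ is defined level by level through
\begin{equation}\label{eq:sig}
\X_t=\e_\emptyset+\int_0^t\X_{s-}\otimes dX_s+\frac12\int_0^t\X_{s-}\otimes d[X]^c_s+\sum_{s\leq t}\X_{s-}\otimes(e^{\Delta X_s}-\e_\emptyset-\Delta X_s).
\end{equation}
It commutes with continuous time changes and is unaffected by equivalent changes of measure. It is the signature of a geometric rough path \citep[Section~4]{CF}, so its levels decay factorially, uniformly in $t$ \citep{Lyons}. Hence $\X$ is a c\`adl\`ag process in $\GG$.

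\section{Linear ODEs for entire sig-jump-diffusions}\label{sec:main}

\subsection{Characteristics and generator}

\begin{definition}
\emph{Coefficients} are Borel maps $b:\GG\to\R^d$, $a:\GG\to S^d_+$ and a kernel $K$ from $\GG$ to $\R^d\setminus\{0\}$ such that $\kappa_0$ is bounded on compact sets, where
\[
\kappa_\lambda(\x):=|b(\x)|+\operatorname{Tr}a(\x)+\int|\xi|^2e^{\lambda|\xi|}K(\x,d\xi),\qquad\lambda\geq0.
\]
They are called \emph{moderate}, or \emph{bounded}, if every $\kappa_\lambda$ is.

Let $\rho\leq T$ be a stopping time of the uncompleted canonical filtration on $D([0,T];\GG)$. A \emph{solution up to $\rho$} is a special semimartingale $X$ with $X_0=0$ and differential characteristics $1_{\{t\leq\rho(\X)\}}(b,a,K)(\X_{t-})$, relative to the identity as truncation function. For $\rho=T$ we speak of a \emph{solution}. \emph{Local uniqueness} holds if, for each $\rho$, the law of $\X$ is the same for all solutions up to $\rho$.
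\end{definition}

An entire sig-jump-diffusion is, after subtracting its starting point, a solution for which the entries of $b$, of $a+\int\xi^{\otimes2}K(\cdot,d\xi)$ and of $\int\xi^{\otimes n}K(\cdot,d\xi)$, $n\geq3$, belong to $\Sst$ \citep[Definitions~3.1 and~3.3, Remark~3.4]{CPS}. Its function $\kappa_0$ is continuous by Lemma~\ref{le:finite}.

\begin{lemma}\label{le:uniq}
Local uniqueness holds in each of the following cases.
\begin{enumerate}[(i)]
\item $a=\sigma\sigma^\top$, and $K(\x,\cdot)$ is the image on $\R^d\setminus\{0\}$ of a finite measure $F(dz)$ under $\delta(\x,\cdot)$. Here $b$, $\sigma$ and $\delta(\cdot,z)$ are functions of $\x^{\leq N}\in T^N(\R^d)$ that are locally bounded and locally Lipschitz, uniformly in $z$.
\item $K=0$, and the entries of $b$ and $a$ belong to $\Sst$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replacing $z$ by the continuous function $\delta(\cdot,z)$, we may assume that $F$ lives on a Polish space. On an extension of the probability space, a solution up to $\rho$ satisfies until $\rho(\X)$ the SDE with coefficients $(b,\sigma,\delta)$, driven by a Brownian motion and a compensated Poisson measure \citep[Theorem~III.2.26]{JS}. With \eqref{eq:sig} this is a finite-dimensional SDE for $\X^{\leq N}$ with locally Lipschitz coefficients. So $\X$ agrees on $[0,\rho(\X)]$ with the signature of the unique maximal strong solution. As $\{\rho\leq t\}$ is decided by the path on $[0,t]$, $\X$ is that signature stopped at $\rho$, and its law is determined.

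(ii) By Lemma~\ref{le:finite}, $b$ and $a$ are smooth functions of finitely many Lyndon coordinates, and $a$ is positive semidefinite for all values of these. The square root of such a $C^2$ function is locally Lipschitz \citep[Theorem~5.2.3]{SV}, so (i) applies.
\end{proof}

In the rest of this subsection the coefficients are moderate. Let $\cC$ consist of the functions $\phi(\bu_1,\dots,\bu_r)$ on $\GG$, where $\bu_j\in\cA$ and $\phi\in C^2(\R^r)$ grows at most polynomially together with its first two derivatives. Put $D_\xi f(\x):=\frac d{ds}f(\x\otimes e^{s\xi})|_{s=0}$ and $D_i:=D_{\e_i}$, so that $D_i\bu=\bu_i^{(1)}$. For $f\in\cC$ define
\begin{equation}\label{eq:L}
Lf(\x):=\sum_ib_i(\x)D_if(\x)+\frac12\sum_{i,j}a_{ij}(\x)D_iD_jf(\x)+\int\!\!\int_0^1(1-s)D_\xi^2f(\x\otimes e^{s\xi})\,ds\,K(\x,d\xi).
\end{equation}
The inner integral equals $f(\x\otimes e^\xi)-f(\x)-D_\xi f(\x)$. In particular,
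\[
L\e_I(\x)=\la\e_I,\x\otimes Q(\x)\ra,\qquad Q:=b+\tfrac12a+\int(e^\xi-\e_\emptyset-\xi)K(\cdot,d\xi),
\]
so on $T(\R^d)$ this is the operator $L$ of \cite{CPS}. By It\^o's formula, $f(\X)-\int_0^\cdot Lf(\X_s)ds$ is a local martingale for each solution $X$ and each $f=\phi(\x^{\leq N})\in\cC$.

We write $f_k\Rightarrow f$ if $f_k$, $D_if_k$ and $D_iD_jf_k$ converge pointwise to $f$, $D_if$ and $D_iD_jf$ and are all bounded by one moderate function.

\begin{lemma}\label{le:gen}
\begin{enumerate}[(i)]
\item $Lf$ is moderate for $f\in\cC$. If $f_k\Rightarrow f$ in $\cC$, then $Lf_k\to Lf$ pointwise under one moderate bound.
\item A subset of $\cC$ that contains $T(\R^d)$ and is closed under $\Rightarrow$ contains $\cA$ and all functions $\phi(\x^{\leq N})$ with $\phi\in C_c^2$.
\item For $f=\|\x^{\leq N}\|_\lambda^2$ and for $f=\bw_\lambda$ we have $|Lf|\leq2\lambda^2\kappa_{2\lambda}f$.
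\end{enumerate}
\end{lemma}

\begin{proof}
(i) If all $D_if$ and $D_iD_jf$ are bounded by $C\|\cdot\|_\lambda$, then \eqref{eq:shift} gives $|D^2_\xi f(\x\otimes e^{s\xi})|\leq dC|\xi|^2e^{\lambda|\xi|}\|\x\|_\lambda$. Hence $|Lf|\leq dC\kappa_\lambda\|\cdot\|_\lambda$, and dominated convergence applies in \eqref{eq:L}.

(ii) For $\bu\in\cA$ we have $\bu^{\leq k}\Rightarrow\bu$ by \eqref{eq:norms}. Next, the vector $V_k:=(\bv^{I,k})_{|I|\leq N}$ takes values in a cube. Choose polynomials $P_l$ converging to $\phi$ in $C^2$ on this cube. Then $P_l(V_k)\in\cA$, and $P_l(V_k)\Rightarrow\phi(V_k)$ as $l\to\infty$ by the chain rule. Finally, $\bv^{I,k}\to\e_I$ in $\cA$, together with the first and second shifts. As $\phi$ has bounded derivatives, $\phi(V_k)\Rightarrow\phi(\x^{\leq N})$.

(iii) By \eqref{eq:shift}, $|D_\xi f|\leq2\lambda|\xi|f$, $|D_\xi^2f|\leq4\lambda^2|\xi|^2f$ and $f(\x\otimes e^{s\xi})\leq e^{2\lambda|\xi|}f(\x)$. Insert these bounds in \eqref{eq:L}.
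\end{proof}

In particular $L\bu=\lim_kL(\bu^{\leq k})$ on $\GG$ for $\bu\in\cA$. This is the formula that defines $\overline L$ in \eqref{eq:back}.

\subsection{Expected signature and the forward ODE}

\begin{definition}
For moderate coefficients, a \emph{positive solution} of the forward ODE is a continuous map $\m:[0,T]\to\cE$ with values in $\cP$ such that, for all words $I$,
\begin{equation}\label{eq:ode}
\m_I(t)=1_{\{I=\emptyset\}}+\int_0^t\la L\e_I,\m(s)\ra\,ds,\qquad t\in[0,T].
\end{equation}
\end{definition}

The integrand is bounded by \eqref{eq:mom}, and it is measurable by a monotone class argument starting from $\cB$. If the entries of $Q$ lie in $\cA$, it is the absolutely convergent series $\sum_J(L\e_I)_J\m_J(s)$. For every entire sig-jump-diffusion with moderate coefficients, $L\e_I$ is regular by Lemmas~\ref{le:finite} and~\ref{le:reg}.

We use the following special case of the superposition principle in \citet[Section~2]{KN}; see also \citet[Section~2]{Kurtz}.

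\begin{theorem}\label{th:kurtz}
Let $E$ and $U$ be Polish spaces and $\eta$ a probability kernel from $E$ to $U$. Let $\mathcal D\subseteq C_b(E)$ be an algebra that contains the constants and separates points. Let $A:\mathcal D\to C(E\times U)$ be linear with $A1=0$, and let $\Psi:U\to[1,\infty)$ be continuous with $\Psi_\eta:=\int\Psi(z)\eta(\cdot,dz)<\infty$. Assume that
\begin{enumerate}[(a)]
\item each $Af/\Psi$ is bounded, and $\{(f,Af/\Psi):f\in\mathcal D\}$ is separable in the supremum norm;
\item for each $z\in U$, the martingale problem for $f\mapsto Af(\cdot,z)$ has a right-continuous solution from every starting point.
\end{enumerate}
Set $A_\eta f:=\int Af(\cdot,z)\eta(\cdot,dz)$. Let $(\nu_t)_{t\geq0}$ be a measurable family of probability measures with $\int_0^t\nu_s(\Psi_\eta)ds<\infty$ and $\nu_t(f)=\nu_0(f)+\int_0^t\nu_s(A_\eta f)ds$ for all $t$ and $f\in\mathcal D$. Then the martingale problem for $A_\eta$ has a measurable solution with marginals $\nu_t$.
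\end{theorem}

\begin{proposition}\label{pr:corr}
Let the coefficients be moderate. A map $\m$ is a positive solution of \eqref{eq:ode} if and only if $\m(t)=\E[\X_t]$ for a solution $X$ such that
\begin{equation}\label{eq:rad}
\sup_{t\leq T}\E[\|\X_t\|_\lambda]<\infty\quad\text{for all }\lambda.
\end{equation}
In this case $\X_t$ has law $\mu_{\m(t)}$.
\end{proposition}

\begin{proof}
Let $X$ be such a solution. The local martingale $\la\e_I,\X\ra-\int L\e_I(\X_s)ds$ has predictable quadratic variation $\int\Gamma(\X_s)ds$, where $\Gamma=L(\e_I\shuffle\e_I)-2\e_I\cdot L\e_I$ is moderate. So it is a martingale. The series $\m(t):=\E[\X_t]$ lie in $\cP$ and are bounded in $\cE$, and $\X_t\sim\mu_{\m(t)}$ by Proposition~\ref{pr:mom}. Taking expectations gives \eqref{eq:ode}, and with it continuity.

Conversely, let $\m$ be a positive solution and $\mu_t:=\mu_{\m(t)}$.

\emph{Step 1: test functions.} By \eqref{eq:mom}, $\sup_t\mu_t(|g|)<\infty$ for every moderate $g$. By Lemma~\ref{le:gen}(i), the set of $f\in\cC$ satisfying
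\begin{equation}\label{eq:fp}
\mu_t(f)=f(\e_\emptyset)+\int_0^t\mu_s(Lf)\,ds,\qquad t\in[0,T],
\end{equation}
is therefore closed under $\Rightarrow$. By Lemma~\ref{le:gen}(ii) it contains $\cA$ and all $\phi(\x^{\leq N})$ with $\phi\in C_c^2$.

\emph{Step 2: superposition.} Take $E=\R_+\times\GG$. Let $\mathcal D$ be spanned by the constants and the functions $\gamma(t)\phi(\x^{\leq N})$ with $\gamma\in C_c^1(\R_+)$, $N\in\N$ and $\phi\in C_c^2$. Let $U$ be the set of $z=(\beta,\alpha,\Pi)$, where $\beta\in\R^d$, $\alpha\in S^d_+$ and $\Pi$ is a finite measure on $\R^d\setminus\{0\}$, with the weak topology. Set $Af(\cdot,z):=\partial_tf+L_zf$, where $L_z$ is \eqref{eq:L} for the constant coefficients $(\beta,\alpha,|\xi|^{-2}\Pi)$, and set $\Psi(z):=1+|\beta|+\operatorname{Tr}\alpha+\Pi(\R^d\setminus\{0\})$.

The function integrated against $\Pi$ is bounded and continuous in $(t,\x,\xi)$. Hence $Af$ is continuous and $Af/\Psi$ is bounded. Separability follows from that of $C_c^1$ and $C_c^2$. Condition (b) is met by $s\mapsto(t+s,\x\otimes\Y_s)$, where $Y$ is a L\'evy process with the above triplet.

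Let $\eta((t,\x),\cdot)$ be the Dirac mass at $1_{\{t\leq T\}}(b(\x),a(\x),|\xi|^2K(\x,d\xi))$, and $\nu_t:=\delta_t\otimes\mu_{t\wedge T}$. By Step~1 and the product rule, Theorem~\ref{th:kurtz} applies. It gives a $\GG$-valued process $Z$ on $[0,T]$ with $Z_t\sim\mu_t$ such that
\begin{equation}\label{eq:mp}
f(Z_t)-\int_0^tLf(Z_s)\,ds
\end{equation}
is a martingale for $f=\phi(\x^{\leq N})$, $\phi\in C_c^2$. By smooth cutoffs and Lemma~\ref{le:gen}(i), this extends to all $f=\phi(\x^{\leq N})$ with $\phi$ and its first two derivatives of polynomial growth.

\emph{Step 3: $Z$ is a signature.} Write $Z^I$ for the coordinates of $Z$. For $s<t$,
\[
\E[(Z^I_t-Z^I_s)^2]=\int_s^t\E\big[L(\e_I\shuffle\e_I)(Z_r)-2Z_s^I\,L\e_I(Z_r)\big]dr=O(t-s).
\]
So the processes \eqref{eq:mp} are $L^1$-continuous and remain martingales in the usual augmentation of the filtration. We may therefore modify $Z$ to have c\`adl\`ag coordinates and values in $G((\R^d))$. We set the coefficients to zero outside $\GG$, which affects only a null set of times.

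Apply \eqref{eq:mp} to trigonometric $\phi$. By \citet[Theorem~II.2.42]{JS}, $Z^{\leq N}$ is a special semimartingale with the following differential characteristics, truncated at level $N$: the drift is $Z_-\otimes Q(Z_-)$, the covariance is $\sum_{i,j}a_{ij}(Z_-)(Z_-\otimes\e_i)(Z_-\otimes\e_j)^\top$, and the jump kernel is the image of $K(Z_-,\cdot)$ under $\xi\mapsto Z_-\otimes(e^\xi-\e_\emptyset)$. In particular, the first level $X$ of $Z$ has characteristics $(b,a,K)(Z_-)$, and $\Delta Z=Z_-\otimes(e^{\Delta X}-\e_\emptyset)$.

Let $\widetilde Z$ be the right-hand side of \eqref{eq:sig} with $Z$ in place of $\X$. For a word $Ji$, the special semimartingale $Z^{Ji}-\widetilde Z^{Ji}$ starts at zero and has neither jumps nor drift. Its quadratic variation is $\int(1-2+1)(Z^J_s)^2a_{ii}(Z_s)ds=0$. Hence $Z=\widetilde Z$, that is, $Z=\X$. So $X$ is a solution, and \eqref{eq:rad} follows from \eqref{eq:mom}.
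\end{proof}

To treat arbitrary coefficients, we slow the process down and damp its large jumps. For $\ep>0$ put $\chi:=(1+\ep\kappa_0)^{-1}$, $h(\xi):=e^{-\ep^2|\xi|^2}$ and
\begin{equation}\label{eq:regul}
b_\ep:=\chi\Big(b-\int(1-h(\xi))\,\xi\,K(\cdot,d\xi)\Big),\qquad a_\ep:=\chi a,\qquad K_\ep(\cdot,d\xi):=\chi\,h(\xi)K(\cdot,d\xi).
\end{equation}
These coefficients are bounded, because $\chi\kappa_0\leq1/\ep$, $(1-h)|\xi|\leq\ep|\xi|^2$ and $h(\xi)e^{\lambda|\xi|}$ is bounded.

\begin{lemma}\label{le:regul}
Let $X$ be a solution for $(b,a,K)$, and assume local uniqueness. Then there is a solution $X^\ep$ for \eqref{eq:regul}, and the law of $\X^\ep$ is unique. If $f:\GG\to\R$ is continuous and $\E[\sup_{t\leq T}|f(\X_t)|]<\infty$, then $f(\X_T^\ep)$ is integrable and $\E[f(\X_T^\ep)]\to\E[f(\X_T)]$ as $\ep\to0$.
\end{lemma}

\begin{proof}
\emph{Time change.} Let $\tau$ be the inverse of $t\mapsto\int_0^t\chi(\X_s)^{-1}ds$. Then $\tau_t\leq t$, and $Y:=X_\tau$ is a solution for $\chi\cdot(b,a,K)$ with signature $\X_\tau$. Conversely, let $Y'$ be any solution for these coefficients. Run it with the inverse of the clock $\int_0^\cdot\chi(\Y'_s)ds$, and stop when $Y'_T$ is reached. The result is a solution for $(b,a,K)$ up to $\rho(\omega):=\inf\{t:\int_0^t\chi(\omega_s)^{-1}ds\geq T\}$, and $\Y'$ is a measurable function of its signature. By local uniqueness, $\Y'$ has the law of $\Y$.

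\emph{Change of measure.} Consider the path functional
\[
H_t(\Y):=\exp\Big(-\ep^2\sum_{s\leq t}|\Delta Y_s|^2+\int_0^t\chi(\Y_s)\int(1-h(\xi))K(\Y_s,d\xi)\,ds\Big)\in(0,e^{\ep T}].
\]
It is the stochastic exponential of the compensated sum of $h(\Delta Y)-1$, hence a bounded martingale. By Girsanov's theorem \citep[Theorem~III.3.24]{JS}, $Y$ is a solution for \eqref{eq:regul} under the measure with density $H_T(\Y)$.

Conversely, let $Y'$ be any solution for \eqref{eq:regul}. Then $M:=1/H(\Y')$ is the stochastic exponential of the compensated sum of $1/h(\Delta Y')-1$, hence a local martingale. Let $(\sigma_n)$ localize it. Under the measure $\mathbb P_n$ with density $M_{\sigma_n}$, the jump kernel up to $\sigma_n$ is $\chi K$. Therefore
\[
\E[M_{\sigma_n}\log M_{\sigma_n}]\leq\ep^2\,\E_n\Big[\sum_{s\leq\sigma_n}|\Delta Y'_s|^2\Big]\leq\ep T,
\]
and $M$ is a martingale by uniform integrability. Under the density $M_T$, $Y'$ is a solution for $\chi\cdot(b,a,K)$. Hence the original law of $\Y'$ has density $H_T$ with respect to the law of $\Y$, which proves uniqueness.

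\emph{Limit.} We have shown that $\E[f(\X_T^\ep)]=\E[H_T(\Y)f(\X_{\tau_T})]$. As $\ep\to0$, $H_T(\Y)\to1$ and $0\leq T-\tau_T\leq\ep\int_0^T\kappa_0(\X_s)ds\to0$ almost surely. Moreover $\X_{T-}=\X_T$ almost surely, as the jump compensator is absolutely continuous in time. Dominated convergence completes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $X$ be an entire sig-jump-diffusion or, more generally, a solution for arbitrary coefficients $(b,a,K)$. Assume local uniqueness.
\begin{enumerate}[(i)]
\item Suppose that the coefficients are bounded or, more generally, that they are moderate and
\begin{equation}\label{eq:nov}
\E\Big[\exp\Big(\lambda\int_0^T\kappa_\lambda(\X_s)\,ds\Big)\Big]<\infty\quad\text{for all }\lambda.
\end{equation}
Then the linear ODE \eqref{eq:ode} has exactly one positive solution, namely $\m(t)=\E[\X_t]$, and
\[
\E[\la\bu,\X_T\ra]=\la\bu,\m(T)\ra
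\]
for every $\bu\in\cA$, and for every $\bu\in\Sst$ such that $\la\bu,\X_T\ra$ is integrable.
\item Without any growth condition, the ODE \eqref{eq:ode} for the coefficients \eqref{eq:regul} has exactly one positive solution $\m_\ep$ for each $\ep>0$, and
\[
\E[\la\bu,\X_T\ra]=\lim_{\ep\to0}\la\bu,\m_\ep(T)\ra
\]
for every $\bu\in\Sst\cup\cA$ with $\E[\sup_{t\leq T}|\la\bu,\X_t\ra|]<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $B_t:=2\lambda^2\int_0^t\kappa_{2\lambda}(\X_s)ds$. By Lemma~\ref{le:gen}(iii), $e^{-B_t}\|\X_t^{\leq N}\|_\lambda^2$ is a nonnegative local supermartingale starting at $1$. The Cauchy--Schwarz inequality and monotone convergence in $N$ give
\begin{equation}\label{eq:apriori}
\sup_{t\leq T}\E[\|\X_t\|_\lambda]\leq\E[e^{B_T}]^{1/2},
\end{equation}
which is finite by \eqref{eq:nov}. By Proposition~\ref{pr:corr}, $\m(t)=\E[\X_t]$ is a positive solution and $\X_T\sim\mu_{\m(T)}$. This gives the formula. By the same proposition, any positive solution is the expected signature of some solution, and so equals $\m$ by uniqueness in law.

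(ii) The proof of (i) used only uniqueness in law on $[0,T]$. By Lemma~\ref{le:regul} it applies to \eqref{eq:regul}, and $\la\bu,\m_\ep(T)\ra=\E[\la\bu,\X^\ep_T\ra]$. The function $\la\bu,\cdot\ra$ is continuous on $\GG$ by Lemma~\ref{le:finite} or by \eqref{eq:norms}, so Lemma~\ref{le:regul} gives the limit.
\end{proof}

With Lemma~\ref{le:uniq}(ii) we obtain the following statement. Its only hypothesis is the case $s=0$ of the condition $\E[\sup_{s,t}|\la\bc(s),\X_t\ra|]<\infty$ imposed in \citet[Theorem~3.13]{CPS}.

\begin{corollary}\label{co:cont}
The conclusion of Theorem~\ref{th:main}(ii) holds for every entire sig-jump-diffusion with $K=0$ and every $\bu\in\Sst$ with $\E[\sup_{t\leq T}|\la\bu,\X_t\ra|]<\infty$.
\end{corollary}

\begin{remark}\label{re:main}
\begin{enumerate}[(i)]
\item By Proposition~\ref{pr:corr}, positive solutions are unique if and only if all solutions satisfying \eqref{eq:rad} have the same marginal laws of $\X$. Some uniqueness assumption is thus unavoidable. With jumps, uniqueness in law does not follow from analyticity of the symbol \citep{KK}.
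\item Without a growth condition on the jumps, no formula in terms of $L$ alone can hold. Take two different symmetric laws $F_1,F_2$ with the same moments, and $\theta$ with $\widehat F_1(\theta)\neq\widehat F_2(\theta)$. Let $X^1$ be compound Poisson with L\'evy measure $F_j$ and $X^2=\int_0^\cdot\cos(\theta X_s^1)ds$. Then $Q$ does not depend on $j$, whereas $\E[X_T^2]=\int_0^Te^{s(\widehat F_j(\theta)-1)}ds$ does.
\item Let $S\ni0$ be closed, and let the coefficients be given only on the set $\GG_S$ of $\x\in\GG$ with first level in $S$. Extend them by zero, and require $\X_t\in\GG_S$ for solutions and $\mu_{\m(t)}(\GG_S)=1$ for positive solutions. Theorem~\ref{th:main} then holds with the same proof for functionals that are continuous on $\GG_S$. Indeed, a c\`adl\`ag process whose marginals are carried by a closed set stays in that set.
\end{enumerate}
\end{remark}

\subsection{Sub- and supersolutions of the backward ODE}

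A \emph{test path} is a finite sum $\bc(t)=\sum_j\gamma_j(t)\bu_j$ with $\gamma_j\in C^1([0,T])$ and $\bu_j\in\cA$. It is a \emph{supersolution} with initial value $f$ if $\bc(0)\geq f$ and $\dot\bc(t)\geq L\bc(t)$ on $\GG$ for all $t$. It is a \emph{subsolution} if both inequalities are reversed.

\begin{theorem}\label{th:dual}
Let $X$ be an entire sig-jump-diffusion with bounded coefficients, and assume local uniqueness. For every $\bu\in\cA$ and every moderate $\bu\in\Sst$,
\[
\E[\la\bu,\X_T\ra]=\inf_{\bc\text{ supersolution}}\la\bc(T),\e_\emptyset\ra=\sup_{\bc\text{ subsolution}}\la\bc(T),\e_\emptyset\ra,
\]
where the initial value is $\bu$ in both cases.
\end{theorem}

\begin{proof}
It suffices to prove the first equality and apply it to $\pm\bu$. Let $\m$ be the positive solution. For a test path write $R\bc(t):=(\dot\bc-L\bc)(T-t)$. By \eqref{eq:fp} and the product rule,
\begin{equation}\label{eq:weak}
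\la\bc(T),\e_\emptyset\ra=\la\bc(0),\m(T)\ra+\int_0^T\la R\bc(t),\m(t)\ra\,dt.
\end{equation}
Consider pairs $(f,g)$ of Borel functions on $\GG$ and on $[0,T]\times\GG$ that are bounded by a moderate function of $\x$. Define
\[
p(f,g):=\inf\{\la\bc(T),\e_\emptyset\ra:\ \bc\text{ test path},\ \bc(0)\geq f,\ R\bc\geq g\}.
\]
By \eqref{eq:weak}, $p>-\infty$. Let $k_\lambda:=2\lambda^2\sup\kappa_{2\lambda}$, let $\alpha\geq0$, and let $\gamma\geq0$ be continuous. Lemma~\ref{le:gen}(iii), applied to $\bc(t)=(\alpha+\int_0^t\gamma(T-s)ds)e^{k_\lambda t}\bw_\lambda$, gives
\begin{equation}\label{eq:p}
p(\alpha\bw_\lambda,\gamma\bw_\lambda)\leq e^{k_\lambda T}\Big(\alpha+\int_0^T\gamma(t)\,dt\Big).
\end{equation}
So $p$ is finite and sublinear. The Hahn--Banach theorem provides a linear $\ell\leq p$ with $\ell(\bu,0)=p(\bu,0)$. Since $p\leq0$ on nonpositive pairs, $\ell$ is positive. Using both $\bc$ and $-\bc$, we get
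\begin{equation}\label{eq:ell}
\ell(\bc(0),R\bc)=\la\bc(T),\e_\emptyset\ra\quad\text{for all test paths }\bc.
\end{equation}

Suppose $|f|\leq C\bw_\lambda$. By positivity and \eqref{eq:p}, $|\ell(f,0)|\leq Ce^{k_\lambda T}$, and $\ell(0,\gamma f)=\int_0^T\gamma(t)\ell_t(f)dt$ for all continuous $\gamma$, with a density satisfying $|\ell_t(f)|\leq Ce^{k_\lambda T}$ almost everywhere. The map $f\mapsto\ell_\cdot(f)\in L^\infty$ is linear and positive. Put $\y_I(t):=\ell_t(\e_I)$. For $\bc(t)=\gamma(T-t)\e_I$, equation \eqref{eq:ell} reads
\[
\gamma(T)\ell(\e_I,0)-\int_0^T\big(\dot\gamma(t)\y_I(t)+\gamma(t)\ell_t(L\e_I)\big)dt=\gamma(0)1_{\{I=\emptyset\}}.
\]
Hence $\y_I$ has the continuous version $1_{\{I=\emptyset\}}+\int_0^t\ell_s(L\e_I)ds$, and $\y_I(T)=\ell(\e_I,0)$. This version satisfies $\y_\emptyset=1$, is nonnegative on shuffle squares, and obeys $|\y_I(t)|\leq\lambda^{-|I|}e^{k_\lambda T}$ for every $\lambda$. Thus $\y$ is continuous in $\cE$ with values in $\cP$.

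The identities $\ell(f,0)=\la f,\y(T)\ra$ and $\ell_t(f)=\la f,\y(t)\ra$ a.e.\ hold for $f\in T(\R^d)$. By the bounds above and \eqref{eq:norms}--\eqref{eq:w}, they extend to $\cA$ and then to regular $f$. Each $L\e_I$ is regular, so $\y$ is a positive solution, and $\y=\m$ by Theorem~\ref{th:main}. As $\bu$ is regular, $p(\bu,0)=\ell(\bu,0)=\la\bu,\m(T)\ra$.
\end{proof}

\subsection{Examples}

\subsubsection{Truncated signature-dependent coefficients}

The processes of \citet[Section~3.3.2]{CPS} are of the form in Lemma~\ref{le:uniq}(i), with $b$, $\sigma$ and $\delta$ bounded. Theorem~\ref{th:main}(i) therefore applies to all of them, and Theorem~\ref{th:dual} to all that are entire sig-jump-diffusions. The exact formula \eqref{eq:back}, in contrast, is not available throughout this class. \cite{CST} show that analyticity can be lost at points where a diffusion degenerates. In the next example there is no degeneracy on the real line, and the obstruction comes from the complex zeros of $\sigma$.

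\begin{proposition}\label{pr:counter}
Let $\sigma(x)=2+\cos x$ and $dX_t=\frac12\sigma\sigma'(X_t)dt+\sigma(X_t)dW_t$ with $X_0=0$. For $\bu=\e_1$ and every $T>0$, the hypotheses of Theorem~3.13 in \cite{CPS} cannot be met.
\end{proposition}

\begin{proof}
Suppose they are. Let $v(s,x)$ and $w(s,x)$ be the values of $\bc(s)$ and $\overline L\bc(s)$ at the group-like element with first level $x$. The hypotheses and Theorem~3.12 there give the following. Each $v(s,\cdot)$ is entire, $v(s,x)=x+\int_0^sw(s',x)ds'$, the process $v(s,X)-\int_0^\cdot w(s,X_t)dt$ is a martingale, and $\E[\sup_{s,t}|w(s,X_t)|]<\infty$.

Put $s_0=T/2$ and let $\beta$ be bounded and $\mathcal F_{s_0}$-measurable. Then $(s,t)\mapsto\E[\beta v(s,X_t)]$ is Lipschitz on $[0,T]\times[s_0,T]$, and its two partial derivatives agree almost everywhere. It is thus a function of $s+t$, and $v(s_0,X_{s_0})=\E[X_T\,|\,\mathcal F_{s_0}]$.

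Let $y(x):=\int_0^x\sigma(z)^{-1}dz$, so that $y(X)=W$. With $r:=2-\sqrt3$, the function $\zeta(x):=(e^{ix}+r)/(1+re^{ix})$ satisfies $\zeta'/\zeta=i\sqrt3/\sigma$. Hence $\zeta=e^{i\sqrt3y}$ on $\R$. Taking logarithms in $e^{ix}=\zeta(1-r/\zeta)/(1-r\zeta)$ gives
\[
x=\sqrt3\,y(x)+\sum_{k\neq0}\frac{r^{|k|}}{ik}\,\zeta(x)^k,\qquad x\in\R.
\]
Conditioning $X_T$ on $\mathcal F_{s_0}$ multiplies the $k$-th term by $e^{-3k^2s_0/2}$. Since $X_{s_0}$ has full support, this identifies $v(s_0,\cdot)$ on $\R$, and differentiation yields
\[
\sigma(x)\,\partial_xv(s_0,x)=\sqrt3\,\Theta(\zeta(x)),\qquad\Theta(z):=\sum_{k\in\mathbb Z}r^{|k|}e^{-3k^2s_0/2}z^k.
\]
The function $\Theta$ is holomorphic on $\mathbb C\setminus\{0\}$, so the identity extends to all complex $x$ other than the zeros and poles of $\zeta$. But $\Theta$ has an essential singularity at $0$, and $\zeta$ vanishes at $\pi-i\log r$. The right-hand side is unbounded near this point, while the left-hand side is entire. This is a contradiction.
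\end{proof}

\subsubsection{Langevin dynamics with polynomial potential}

Let $U\in T(\R^d)$ be nonnegative on $\GG$ with $\sum_iD_i^2U\leq C(1+U)$. Consider
\[
dX_t=b(\X_t)\,dt+dW_t,\qquad b_i=-\tfrac12D_iU.
\]
This includes the potentials $U(\x)=\frac12|(\mathbf z_0\otimes\x)^{\leq N}-\mathbf z_1|^2$ of \citet[Example~4.12]{CPS}. The coefficients are moderate, and local uniqueness holds by Lemma~\ref{le:uniq}. For $\theta(t):=\frac12e^{-Ct/2}$,
\[
e^{-\theta(1+U)}(\partial_t+L)e^{\theta(1+U)}=\dot\theta(1+U)+\frac\theta2\sum_iD_i^2U-2\theta(1-\theta)|b|^2\leq-\theta|b|^2.
\]
It\^o's formula and Fatou's lemma give $\E[\exp(\theta(T)\int_0^T|b(\X_s)|^2ds)]<\infty$. Applied up to the explosion time, the same bound shows that there is no explosion. As $\kappa_\lambda=|b|+d$, condition \eqref{eq:nov} holds and Theorem~\ref{th:main}(i) applies. Here $L\e_I\in T(\R^d)$, so each line of \eqref{eq:ode} involves only finitely many coordinates.

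\begin{remark}\label{re:pos}
Without positivity, uniqueness fails among continuous $\cE$-valued solutions. Take $d=1$ and $U=x^4/2$, so that $dX=-X^3dt+dW$. Write the $n$-th level of $\m$ as $\alpha_n/n!$. Then \eqref{eq:ode} reads $\dot\alpha_n=\binom n2\alpha_{n-2}-n\alpha_{n+2}$. Define
\[
z_0=0,\qquad z_1(t)=e^{-1/t},\qquad z_{k+1}=(k-\tfrac12)z_{k-1}-\dot z_k/(2k),\quad k\geq1.
\]
All $z_k$ vanish at $t=0$, and adding $z_k$ to $\alpha_{2k}$ preserves the equations. Cauchy's estimate on the circle of radius $t/2$ about $t$ gives $|z_1^{(j)}|\leq3^j(j!)^2$. By induction, $|z_k^{(j)}|\leq3^{k+j}((k+j)!)^2/k!$. Indeed, the two terms of the recursion contribute at most the fractions $1_{\{k\geq2\}}/(9(k+1))$ and $(k+1)/(2k)$ of the bound for $z_{k+1}^{(j)}$. Hence $|z_k|/(2k)!\leq3^k/k!$, and we obtain a second solution in $\cE$.
\end{remark}

\section{Finite-dimensional bounds for the expected signature}\label{sec:sdp}

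Remark~\ref{re:pos} suggests that a truncation of \eqref{eq:ode} should retain positivity. Let $X$ be an entire sig-jump-diffusion as in Theorem~\ref{th:main}(i). Fix constants $M_j\geq\sup_t\|\m(t)\|_j$ for $j\in\N$. For bounded coefficients, \eqref{eq:apriori} allows $M_j=\exp(j^2T\sup\kappa_{2j})$. Let $\cP_M:=\{\y\in\cP:\|\y\|_j\leq M_j\text{ for all }j\}$. Since $L\e_I$ is regular, we can choose constants $\Lambda_I$ and elements $\mathbf l^{I,k}\in T(\R^d)$ with
\[
|\la L\e_I,\y\ra|\leq\Lambda_I,\qquad|\la L\e_I,\y\ra-\la\mathbf l^{I,k},\y\ra|\leq1/k,\qquad\y\in\cP_M,\ k\in\N.
\]
If $L\e_I\in\cA$, one can take truncations of $L\e_I$.

Let $\mathcal K_n$ be the set of $(\y^1,\dots,\y^n)\in T^{2n}(\R^d)^n$ such that, for each $r\leq n$,
\begin{enumerate}[(a)]
\item $\y^r_\emptyset=1$, and $\|\y^r\|_j\leq M_j$ for $j\leq n$;
\item the matrix $(\la\e_I\shuffle\e_J,\y^r\ra)_{|I|,|J|\leq n}$ is positive semidefinite;
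\item $\big|\y^r_I-\frac Tn\sum_{q\leq r}\la\mathbf l^{I,k},\y^q\ra\big|\leq T\big(\frac1k+\frac{\Lambda_I}n\big)$ whenever $1\leq|I|\leq n$, $k\leq n$ and $\mathbf l^{I,k}\in T^{2n}(\R^d)$.
\end{enumerate}
The set $\mathcal K_n$ is compact and convex, and optimizing a linear function over it is a finite semidefinite program.

\begin{theorem}\label{th:sdp}
Let $\bu\in T^N(\R^d)$ and $C_\bu:=T\sum_I|\bu_I|\Lambda_I$. For $2n\geq N$,
\[
\min_{\mathcal K_n}\la\bu,\y^n\ra-\frac{C_\bu}n\ \leq\ \E[\la\bu,\X_T\ra]\ \leq\ \max_{\mathcal K_n}\la\bu,\y^n\ra+\frac{C_\bu}n,
\]
and both bounds converge to $\E[\la\bu,\X_T\ra]$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Let $\y^r$ be the average of $\m^{\leq2n}$ over $((r-1)T/n,rT/n]$. Conditions (a) and (b) hold by convexity. As $\m_I$ is $\Lambda_I$-Lipschitz, $|\y^r_I-\m_I(rT/n)|\leq\Lambda_IT/n$ for $|I|\leq2n$. With \eqref{eq:ode}, this gives (c) and both inequalities.

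Now take any element of each $\mathcal K_n$, and let $\y^{(n)}$ be the step function equal to $\y^r$ on the $r$-th interval and to $\y^1$ at $0$. For fixed $I\neq\emptyset$ and $k$, conditions (a) and (c) give
\[
\limsup_{n\to\infty}\ \sup_{t\leq T}\Big|\y_I^{(n)}(t)-\int_0^t\la\mathbf l^{I,k},\y^{(n)}(s)\ra\,ds\Big|\leq\frac Tk,
\]
and the integrals are Lipschitz in $t$, uniformly in $n$. Since $k$ is arbitrary, $(\y_I^{(n)})_n$ is totally bounded in the supremum norm. Every subsequence thus has a further subsequence along which each coordinate converges uniformly. By (a) and (b), the limit $\y$ takes values in $\cP_M$. It satisfies $|\y_I(t)-\int_0^t\la L\e_I,\y(s)\ra ds|\leq2T/k$ for all $k$, so it is a positive solution. By Theorem~\ref{th:main}, $\y=\m$. Hence $\la\bu,\y^{(n)}(T)\ra\to\la\bu,\m(T)\ra$. Apply this to minimizers and to maximizers.
\end{proof}

\begin{remark}
The proof gives no rate, but the gap between the two bounds certifies the error at each $n$. The set $\mathcal K_n$, like $\m$ itself, does not depend on $\bu$. This is useful in problems such as the score matching of \citet[Section~4.3]{CPS}, where a whole family of functionals is integrated against the same law.
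\end{remark}

\begin{thebibliography}{}

\bibitem[Abi~Jaber et~al., 2026]{AAS}
Abi~Jaber, E., Attal, E., and Sotnikov, D. (2026). Affine structure of the Brownian signature. \emph{Preprint, arXiv:2606.29622}.

\bibitem[Brudnyi and Ganzburg, 1973]{BG}
Brudnyi, Yu.~A. and Ganzburg, M.~I. (1973). On an extremal problem for polynomials in $n$ variables. \emph{Mathematics of the USSR-Izvestiya}, 7:345--356.

\bibitem[Chevyrev and Friz, 2019]{CF}
Chevyrev, I. and Friz, P.~K. (2019). Canonical RDEs and general semimartingales as rough paths. \emph{The Annals of Probability}, 47(1):420--463.

\bibitem[Chevyrev and Lyons, 2016]{CL}
Chevyrev, I. and Lyons, T. (2016). Characteristic functions of measures on geometric rough paths. \emph{The Annals of Probability}, 44(6):4049--4082.

\bibitem[Cuchiero et~al., 2026a]{CPS}
Cuchiero, C., Primavera, F., and Svaluto-Ferro, S. (2026a). Entire sig-jump-diffusions, their expected signature and applications to score-based generative modeling. \emph{Preprint, arXiv:2611.16995}.

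\bibitem[Cuchiero et~al., 2026b]{CPSholo}
Cuchiero, C., Primavera, F., and Svaluto-Ferro, S. (2026b). Holomorphic jump-diffusions. \emph{Stochastic Processes and their Applications}, 191:104781.

\bibitem[Cuchiero and Svaluto-Ferro, 2021]{CS}
Cuchiero, C. and Svaluto-Ferro, S. (2021). Infinite-dimensional polynomial processes. \emph{Finance and Stochastics}, 25:383--426.

\bibitem[Cuchiero et~al., 2026c]{CST}
Cuchiero, C., Svaluto-Ferro, S., and Teichmann, J. (2026c). Signature SDEs from an affine and polynomial perspective. \emph{Electronic Journal of Probability}, 31:1--57.

\bibitem[Fleming and Vermes, 1989]{FV}
Fleming, W.~H. and Vermes, D. (1989). Convex duality approach to the optimal control of diffusions. \emph{SIAM Journal on Control and Optimization}, 27(5):1136--1155.

\bibitem[Friz and Shekhar, 2017]{FS}
Friz, P.~K. and Shekhar, A. (2017). General rough integration, L\'evy rough paths and a L\'evy--Kintchine-type formula. \emph{The Annals of Probability}, 45(4):2707--2765.

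\bibitem[Hirschowitz, 1969]{Hir}
Hirschowitz, A. (1969). Remarques sur les ouverts d'holomorphie d'un produit d\'enombrable de droites. \emph{Annales de l'Institut Fourier}, 19(1):219--229.

\bibitem[Jacod and Shiryaev, 1987]{JS}
Jacod, J. and Shiryaev, A.~N. (1987). \emph{Limit Theorems for Stochastic Processes}. Springer.

\bibitem[Kallsen and Kr\"uhner, 2020]{KK}
Kallsen, J. and Kr\"uhner, P. (2020). On uniqueness of solutions to martingale problems: counterexamples and sufficient criteria. \emph{Electronic Journal of Probability}, 25.

\bibitem[Kuntz et~al., 2016]{KOSB}
Kuntz, J., Ottobre, M., Stan, G.-B., and Barahona, M. (2016). Bounding stationary averages of polynomial diffusions via semidefinite programming. \emph{SIAM Journal on Scientific Computing}, 38(6). arXiv:1606.01153.

\bibitem[Kurtz, 1998]{Kurtz}
Kurtz, T.~G. (1998). Martingale problems for conditional distributions of Markov processes. \emph{Electronic Journal of Probability}, 3(9):1--29.

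\bibitem[Kurtz and Nappo, 2011]{KN}
Kurtz, T.~G. and Nappo, G. (2011). The filtered martingale problem. In \emph{The Oxford Handbook of Nonlinear Filtering}. Oxford University Press.

\bibitem[Lasserre et~al., 2006]{LPZ}
Lasserre, J.~B., Prieto-Rumeau, T., and Zervos, M. (2006). Pricing a class of exotic options via moments and SDP relaxations. \emph{Mathematical Finance}, 16(3):469--494.

\bibitem[Li et~al., 2024]{LLNT}
Li, S., Lyu, Z., Ni, H., and Tao, J. (2024). Restricted path characteristic function determines the law of stochastic processes. \emph{Preprint, arXiv:2404.18661}.

\bibitem[Lyons, 1998]{Lyons}
Lyons, T. (1998). Differential equations driven by rough signals. \emph{Revista Matem\'atica Iberoamericana}, 14(2):215--310.

\bibitem[Lyons and Ni, 2015]{LN}
Lyons, T. and Ni, H. (2015). Expected signature of Brownian motion up to the first exit time from a bounded domain. \emph{The Annals of Probability}, 43(5):2729--2762.

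\bibitem[Lyons et~al., 2024]{LNT}
Lyons, T., Ni, H., and Tao, J. (2024). A PDE approach for solving the characteristic function of the generalised signature process. \emph{Preprint, arXiv:2401.02393}.

\bibitem[Radford, 1979]{Rad}
Radford, D.~E. (1979). A natural ring basis for the shuffle algebra and an application to group schemes. \emph{Journal of Algebra}, 58(2):432--454.

\bibitem[Stroock and Varadhan, 1979]{SV}
Stroock, D.~W. and Varadhan, S.~R.~S. (1979). \emph{Multidimensional Diffusion Processes}. Springer.

\bibitem[Zhao, 2026]{Zhao}
Zhao, G. (2026). Stochastic operator algebras: intrinsic cumulant geometry. \emph{Preprint, arXiv:2606.29292}.

\end{thebibliography}
\end{document}
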